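\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\Ap{{\mathcal A}_p}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\fS{{\mathfrak S}}
\def\tH{\widetilde H}
\def\rk{\operatorname{rk}}
\def\Aut{\operatorname{Aut}}
\def\SL{\operatorname{SL}}
\def\SU{\operatorname{SU}}
\def\PSL{\operatorname{PSL}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ls}[2]{{}^{#1}\!{#2}}

\title[Cohen--Macaulay Quillen complexes]
{Cohen--Macaulay Quillen complexes for nonsolvable coprime extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=N\rtimes A$, where $N$ is a finite $p'$-group and $A$ is an
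elementary abelian $p$-group of rank $n$. Quillen proved that $\Ap(G)$ is
homotopy Cohen--Macaulay if $N$ is solvable, and asked whether solvability
is needed. We show that it is not needed, in any rank, when no element of
$A$ induces a nontrivial field automorphism on a composition factor of $N$.
This covers all wreath products. We also answer the question for every $N$
when $n\leq5$, and for every $n$ when field automorphisms occur only on
factors of Lie rank at least $n-3$. The remaining cases are left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $p$ a prime. The poset $\Ap(G)$ of nontrivial
elementary abelian $p$-subgroups of $G$ was introduced by Quillen \cite{Q}.
A basic case of the theory is that of a coprime extension $G=N\rtimes A$,
with $N$ a $p'$-group and $A$ elementary abelian of rank $n$. The posets of
these groups are the fibers that arise whenever a normal $p'$-subgroup is
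factored out of a finite group. For solvable $N$, Quillen showed that
$\Ap(G)$ is {\em homotopy Cohen--Macaulay} of dimension $n-1$. That is, the
poset and each of its open intervals, upper and lower ones included, has
the homotopy type of a wedge of spheres of its own dimension. He asked
whether this holds for every $p'$-group $N$ \cite[Problem 12.3]{Q}; see also
\cite[Section 1]{Ma}.

The solvable case underlies Quillen's proof of his contractibility
conjecture for solvable groups, the wedge decomposition of Pulkus and Welker
\cite{PW}, and the work of Matucci \cite{Ma}. For general $N$, the top
homology group is known to be nonzero if $A$ acts faithfully (see
\cite{AS,DR}). Work on the lower degrees has centered on the fundamental
group. Aschbacher \cite{As} conjectured simple connectivity for the minimal
configurations with $n\geq3$ and proved it for most families of simple
groups. Segev \cite{Se} treated many groups of Lie rank one. Minian and
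Piterman \cite{MP} developed the consequences of that conjecture, and Grodal
\cite{Gr} related these questions to endotrivial modules. We know of no
published vanishing theorem for the higher integral homology, or the higher
homotopy groups, when $N$ is not solvable.

Our approach resembles a method of Carlson, Mazza and Nakano
\cite[Theorem 3.1]{CMN}. They show that a module with trivial Sylow
restriction is trivial by examining one generator at a time. Each generator
is placed in a subgroup for which the answer is known and which overlaps the
given subgroup in a nontrivial $p$-subgroup. Commuting direct factors supply
the auxiliary subgroups, and the procedure is iterated if one round does not
suffice. We argue similarly for the modules $\tH_i(\Ap(G))$, with solvable
subgroups as the ones for which the answer is known. No
result of \cite{CMN} is used.

One definition is needed for the statement. A nonabelian factor of an
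$A$-composition series of $N$ is the direct product of the $A$-conjugates of
a simple group $L$. We call $L$ a {\em twisted factor} of $(N,A)$ if
$N_A(L)$ does not centralize $L$. By the Jordan--H\"older theorem, the
twisted factors do not depend on the series. A twisted factor is a group of
Lie type on which $N_A(L)$ induces field automorphisms of order $p$
(Theorem~\ref{thm:cfsg}). Its Lie rank is the rank of its $BN$-pair.

\begin{thm}\label{thm:main}
Let $G=N\rtimes A$, where $N$ is a finite $p'$-group and $A$ is an
elementary abelian $p$-group of rank $n\geq1$. Suppose that one of the
following holds.
\begin{itemize}
\item[(a)] $(N,A)$ has no twisted factors.
\item[(b)] $n\leq5$.
\item[(c)] Every twisted factor of $(N,A)$ has Lie rank at least $n-3$.
\end{itemize}
Then $\Ap(G)$ is homotopy Cohen--Macaulay. In particular, it is homotopy
equivalent to a wedge of
\[
\sum_{B\leq A}(-1)^{n-\rk B}\,p^{\binom{\rk B}{2}}\,|N:C_N(B)|
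\]
spheres of dimension $n-1$.
\end{thm}

Condition (a) is a special case of (c). It is listed separately because its
proof does not use the classification of finite simple groups. It holds for
the wreath product of an arbitrary $p'$-group with $A$. It also holds, for
every action of $A$, if no nonabelian composition factor of $N$ has an
automorphism of order $p$. Thus all alternating and sporadic factors are
allowed, as are all factors of Lie type over fields whose degree is prime to
$p$. No case of Aschbacher's conjecture is assumed. The fundamental group is
treated along the way, in order to pass from homology to homotopy.

Section~\ref{sec:prelim} contains preliminaries, Section~\ref{sec:method}
describes the method, and Section~\ref{sec:coinv} supplies a calculation
with constant coefficients. The proof of Theorem~\ref{thm:main} then has two
stages. Case (a) is proved in Section~\ref{sec:wreath}. In
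Sections~\ref{sec:field} and~\ref{sec:lie} we use that case, together with
an iterated form of the method, to deal with field automorphisms. The proof
is assembled in Section~\ref{sec:proof}, where the Pulkus--Welker
decomposition is also extended to nonsolvable normal subgroups.

Theorem~\ref{thm:main} falls short of a complete answer to Quillen's
question. It excludes the case that $n\geq6$ and some twisted factor has Lie
rank at most $n-4$. In Section~\ref{sec:rest} we show that $\Ap(G)$ is then
still $(\lceil 5n/6\rceil-2)$-connected, and that a minimal counterexample
could fail in only one degree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quillen Complexes of Coprime Extensions}\label{sec:prelim}

Throughout the paper, $A$ is an elementary abelian $p$-group of rank $n$
acting on a finite $p'$-group $N$, and
\[
G=N\rtimes A,\qquad K=K(N,A)=\Ap(G).
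\]
The group $G$ acts on $K$ by conjugation, and $K(N,1)$ is empty. We identify
a poset with its order complex. Homology has integer coefficients unless
others are shown. Every space is $(-2)$-connected, and $(-1)$-connected
means nonempty. The join of an $a$-connected and a $b$-connected complex is
$(a+b+2)$-connected. The next statement is standard.

\begin{lemma}\label{lem:cone}
Let $X'$ be obtained from a complex $X$ by attaching cones on subcomplexes
$F_i$. Then $H_j(X',X)\cong\bigoplus_i\tH_{j-1}(F_i)$. If every $F_i$ is
$c$-connected, then the pair $(X',X)$ is $(c+1)$-connected. In that case $X$
is $c$-connected if and only if $X'$ is.
\end{lemma}

Two facts on coprime action are used freely (see \cite[Chapter 8]{KS}). If
$N'$ is an $A$-invariant normal subgroup of $N$, then $C_N(A)$ maps onto
$C_{N/N'}(A)$. If $A$ is not cyclic, then $N$ is generated by the subgroups
$C_N(B)$ with $1\neq B\leq A$.

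\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] Each chain in $K$ is $N$-conjugate to a unique chain
$B_0<\dots<B_i$ in $\Ap(A)$. The stabilizer of the latter in $N$ is
$C_N(B_i)$.
\item[(b)] If $1\neq B\leq A$, then $K_{>B}\cong K(C_N(B),A/B)$.
\item[(c)] If $C_A(N)\neq1$, then $K$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Sylow's theorem, the isomorphism $A\cong G/N$, and the
inclusion $[N_N(B),B]\leq N\cap B=1$. For (b), note that
$K_{>B}\cong\Ap(C_G(B)/B)$, as $A$ is elementary abelian, and that
$C_G(B)=C_N(B)A$. Part (c) is a case of \cite[Proposition 2.4]{Q}.
\end{proof}

\begin{thm}\label{thm:quillen}\cite[Theorem 11.2]{Q}
If $N$ is solvable, then $K(N,A)$ is $(n-2)$-connected.
\end{thm}

The classification of finite simple groups enters only through the following
result.

\begin{thm}\label{thm:cfsg}\cite[Theorem 7.1.2]{GLS}
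Let $L$ be a nonabelian simple $p'$-group such that $p$ divides $|\Aut(L)|$.
Then $L$ is of Lie type, and a Sylow $p$-subgroup of $\Aut(L)$ is cyclic and
is conjugate to a group of field automorphisms.
\end{thm}

Suppose that $N$ is nonabelian and {\em $A$-simple}, meaning that it has no
proper nontrivial $A$-invariant normal subgroup. Then $N$ is the direct
product of the $A$-conjugates of a simple group $L$. Since $A$ is abelian,
$C_A(L)=C_A(N)$. So there are three possibilities.
\begin{itemize}
\item[(I)] $C_A(N)\neq1$, and $K$ is contractible.
\item[(II)] $N_A(L)=1$, and $G$ is the regular wreath product $L\wr A$.
\item[(III)] $N_A(L)$ is nontrivial and acts faithfully on $L$. Then $L$ is
a twisted factor, and $|N_A(L)|=p$ by Theorem~\ref{thm:cfsg}.
\end{itemize}
The last two results of this section reduce our problem to these cases.

\begin{lemma}\label{lem:inherit}
The following hold.
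\begin{itemize}
\item[(a)] Suppose that $N$ is a direct product of subgroups permuted by
$A$, each of which is centralized by its stabilizer in $A$. Then $(N,A)$ has
no twisted factors.
\item[(b)] If $B\leq A$, then every twisted factor of $(N,B)$ or of
$(C_N(B),A/B)$ is isomorphic to a twisted factor of $(N,A)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose one direct factor in each orbit, take a composition series
of it, and transport that series around the orbit by $A$.

For (b), coprime action allows us to assume that $N$ is $A$-simple, and we
may take it to be nonabelian with simple factor $L$. The claim for $(N,B)$
is clear. The group $C_N(B)$ is a direct product of copies of $C_L(N_B(L))$,
one for each $B$-orbit of conjugates of $L$. The stabilizer in $A/B$ of the
copy belonging to $L$ acts on it through $N_A(L)$. If $N_B(L)$ centralizes
$L$, the claim follows. If not, then $N_A(L)$ and $N_B(L)$ induce the same
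group of order $p$ on $L$, by Theorem~\ref{thm:cfsg}, and (a) applies.
\end{proof}

The next proposition is a form of Quillen's fiber argument
\cite[Sections 9 and 11]{Q}.

\begin{prop}\label{prop:ext}
Let $c$ be an integer valued function on the nonnegative integers with
$c(0)=0$ and $c(i+j)\leq c(i)+c(j)$. Let $N'$ be an $A$-invariant normal
subgroup of $N$, and put $\overline N=N/N'$. Assume that for every
$B\leq A$, of rank $j$ say,
\begin{itemize}
\item[(a)] $K(N',B)$ is $(c(j)-2)$-connected, and
\item[(b)] $K(C_{\overline N}(B),A/B)$ is $(c(n-j)-2)$-connected.
\end{itemize}
Then $K(N,A)$ is $(c(n)-2)$-connected.
\end{prop}

\begin{proof}
Let $f:K\to Y=K(\overline N,A)$ be the natural map. Order the disjoint union
$Z=K\sqcup Y$ by adding the relations $E<y$ for $f(E)\leq y$. Then $Z$
deformation retracts onto $Y$, which is $(c(n)-2)$-connected by (b) with
$B=1$. Build $Z$ from $K$ by adding the elements of $Y$ in order of
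decreasing rank. Adding $y$ attaches a cone on the join
$f^{-1}(Y_{\leq y})*Y_{>y}$. If $y$ is conjugate to $B\leq A$, this join is
isomorphic to
\[
K(N',B)*K(C_{\overline N}(B),A/B),
\]
which is $(c(j)+c(n-j)-2)$-connected. Now apply Lemma~\ref{lem:cone}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Main Method}\label{sec:method}

In this section we give a condition under which a single element of $N$ acts
trivially on homology below the top degree. An {\em ideal} of $K$ is a
subposet $Y$ that is closed under passage to nontrivial subgroups. We write
$Y^\circ$ for the set of its members of rank at least two. Thus $Y$ is
obtained from $Y^\circ$ by attaching a cone on $Y_{>B}$ for each $B\in Y$ of
order $p$.

We say that $w\in N$ is {\em adapted} to $Y$ if, for every $E\in Y$, the
group $\gen{w,E}$ is solvable and $\Ap(\gen{w,E})\subseteq Y$. Such an
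element stabilizes $Y$.

\begin{thm}\label{thm:method}
Suppose that $w\in N$ is adapted to an ideal $Y$ of $K$.
\begin{itemize}
\item[(a)] The inclusion $Y^\circ\to Y$ is homotopic to the map
$E\mapsto\ls wE$, by a homotopy under which each vertex $E$ stays inside
$\Ap(\gen{w,E})$.
\item[(b)] Assume that $\tH_i(Y_{>B})=0$ for all $i\leq n-3$ and all
$B\in Y$ of order $p$. Then $w$ acts trivially on $\tH_i(Y)$ for all
$i\leq n-2$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is a carrier argument (cf.\ \cite[Lemma 10.1]{Bj}). To a simplex
$\tau=(E_0<\dots<E_j)$ of $Y^\circ$ assign the subcomplex
\[
C(\tau)=\Ap(\gen{w,E_j})\subseteq Y .
\]
It contains $\tau$ and $\ls w\tau$, and it contains $C(\tau')$ for each face
$\tau'$ of $\tau$. The group $\gen{w,E_j}$ is the semidirect product of the
solvable $p'$-group $\gen{w,E_j}\cap N$ with $E_j$, and $\rk E_j\geq j+2$.
By Theorem~\ref{thm:quillen}, $C(\tau)$ is $j$-connected.

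We construct the homotopy by induction over the skeleta, so that
$\tau\times[0,1]$ is mapped into $C(\tau)$. When $\tau$ is reached, the map
is already defined on the boundary of $\tau\times[0,1]$. This boundary is a
$j$-sphere mapped into $C(\tau)$, and so the map extends.

Under the assumption of (b), Lemma~\ref{lem:cone} gives $H_i(Y,Y^\circ)=0$
for $i\leq n-2$. Hence $\tH_i(Y^\circ)\to\tH_i(Y)$ is onto in these degrees,
and (b) follows from (a).
\end{proof}

To apply the Hurewicz theorem we need a companion statement for the
fundamental group.

\begin{prop}\label{prop:pi1}
Suppose that $n\geq3$ and that $K$ is connected. Let $\cP$ be a set of
solvable $A$-invariant subgroups of $N$ with the following properties.
\begin{itemize}
\item[(A)] With at most one exception, every subgroup $B\leq A$ of order $p$
satisfies $C_N(B)=\gen{C_P(B)\mid P\in\cP}$.
\item[(B)] Each $P\in\cP$ is generated by elements $w$, each of which is
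adapted to some connected ideal $Y$ such that
\begin{itemize}
\item[(1)] $A\in Y$,
\item[(2)] $Y_{>B}$ is connected for every $B\in Y$ of order $p$, and
\item[(3)] $\pi_1(Y)\to\pi_1(K)$ is onto.
\end{itemize}
\end{itemize}
Then $\pi_1(K)$ is abelian.
\end{prop}

\begin{proof}
Let $\widetilde K$ be the universal cover of $K$, with deck group
$\Pi\cong\pi_1(K)$. Let $\widetilde N$ be the group of pairs consisting of
an element $g\in N$ and an automorphism of $\widetilde K$ that covers $g$.
It is an extension of $N$ with kernel $\Pi$. We show that $\Pi$ is central
in $\widetilde N$.

Fix a lift $\Delta\subseteq\widetilde K$ of the cone $\Ap(A)$. Write
$\widetilde B$ for the vertex of $\Delta$ over $B$, and $\widetilde N_B$ for
its stabilizer. Then $\widetilde N_B$ maps isomorphically onto $C_N(B)$, and
$\widetilde N_{B'}\leq\widetilde N_B$ if $B\leq B'$. By
Lemma~\ref{lem:basic}(a), the translates of $\Delta$ cover $\widetilde K$,
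and $g\Delta$ meets $g'\Delta$ only if $g^{-1}g'$ lies in some
$\widetilde N_B$. As $\widetilde K$ is connected, $\widetilde N$ is
generated by the $\widetilde N_B$ with $|B|=p$. Any one of these, say
$\widetilde N_{B_0}$, may be omitted. Indeed, $A/B_0$ is not cyclic, so
$C_N(B_0)$ is generated by the $C_N(B')$ with $B_0<B'\leq A$, and each such
$B'$ contains a second subgroup of order $p$.

Let $P\in\cP$. By Theorem~\ref{thm:quillen}, $K(P,A)$ is simply connected,
so it has a unique lift containing $\Delta$. Each element of $P$ has a
unique preimage in $\widetilde N$ that stabilizes this lift, and these
preimages form a subgroup $\widetilde P\cong P$. The elements of
$\widetilde P$ over $C_P(B)$ fix $\widetilde B$. By (A) and the previous
paragraph, the subgroups $\widetilde P$ generate $\widetilde N$.

It remains to show that if $w$ and $Y$ are as in (B), then the element
$\widetilde w\in\widetilde P$ over $w$ centralizes $\Pi$. By (2), (3) and
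Lemma~\ref{lem:cone}, $Y^\circ$ is connected and $\pi_1(Y^\circ)$ maps onto
$\pi_1(K)$. So the preimage $Z$ of $Y^\circ$ in $\widetilde K$ is connected.
Lift the homotopy of Theorem~\ref{thm:method}(a) to a homotopy
$Z\times[0,1]\to\widetilde K$ that starts at the inclusion. By uniqueness of
lifts it is $\Pi$-equivariant, and so is its final map $f$. The vertex $A$
travels inside $K(P,A)$, whence $f(\widetilde A)=\widetilde w\widetilde A$.
Both $f$ and $\widetilde w$ cover $w$, so they agree on $Z$. Therefore, for
$\pi\in\Pi$, the deck transformation $[\widetilde w,\pi]$ has a fixed point
and is trivial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Coinvariants}\label{sec:coinv}

Theorem~\ref{thm:method} will show that $N$ acts trivially on certain
homology groups. To conclude that these groups vanish, we need to know that
their coinvariants vanish. In this section $n\geq1$, and $k$ is an
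algebraically closed field.

A {\em coefficient system} $\cF$ is a contravariant functor from the poset
of all subgroups of $A$ to $k$-vector spaces. It has an augmented chain
complex with
\[
C_{-1}(\cF)=\cF(1),\qquad
C_i(\cF)=\bigoplus_{1\neq B_0<\dots<B_i}\cF(B_i)\quad(i\geq0),
\]
and the usual differential. We call $\cF$ {\em acyclic} if this complex is
exact. If two terms of a short exact sequence of systems are acyclic, then
so is the third.

For a simple graph $\Gamma$ with vertices $1,\dots,s$, let $\cF_\Gamma(B)$
be the space of functions $(A/B)^s\to k$ that vanish at $(x_1,\dots,x_s)$
whenever $x_i=x_j$ for some edge $\{i,j\}$. Pulling back functions makes
$\cF_\Gamma$ a coefficient system.

\begin{lemma}\label{lem:graph}
If $s<n$ and the characteristic of $k$ is not $p$, then $\cF_\Gamma$ is
acyclic.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ has no edges. The characters of $(A/B)^s$ form a
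basis of $\cF_\Gamma(B)$. So $\cF_\Gamma$ is a direct sum of systems indexed
by the tuples $(\chi_1,\dots,\chi_s)$ of characters of $A$. The summand for
such a tuple has value $k$ on the subgroups of $D=\bigcap_i\ker\chi_i$ and
is zero elsewhere. Its complex is the augmented chain complex of $\Ap(D)$.
Since $s<n$, we have $D\neq1$, and $\Ap(D)$ is a cone.

If $e=\{i,j\}$ is an edge, then restriction to the locus $x_i=x_j$ gives the
deletion and contraction sequence
\[
0\longrightarrow\cF_\Gamma\longrightarrow\cF_{\Gamma-e}
\longrightarrow\cF_{\Gamma/e}\longrightarrow0 .
\]
The lemma follows by induction on the number of edges.
\end{proof}

\begin{prop}\label{prop:coinv}
Let $G=L\wr A$ be a regular wreath product with base group $N=L^A$, where
$L$ is a perfect $p'$-group. Suppose that $d\leq n-1$ and that $\tH_i(K)=0$
for all $i<d$. Then the group of coinvariants $\tH_d(K)_N$ is zero.
\end{prop}

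\begin{proof}
Let $\widetilde C$ be the augmented chain complex of $K$ over $k$. Its
homology vanishes below degree $d$, so
\[
H_d(N;\widetilde C)\cong\tH_d(K;k)_N\cong\tH_d(K)_N\otimes k .
\]
As $\tH_d(K)_N$ is finitely generated, it suffices to show that
$H_d(N;\widetilde C)=0$ for every $k$. Put $\cH_j(B)=H_j(C_N(B);k)$. By
Lemma~\ref{lem:basic}(a) and Shapiro's lemma, there is a spectral sequence
(see \cite[VII.5]{Br})
\[
E^2_{ij}=H_i(C_*(\cH_j))\ \Longrightarrow\ H_{i+j}(N;\widetilde C),
\qquad i\geq-1 .
\]
The terms of total degree $d$ have $j\leq n$. So it is enough to prove that
$\cH_j$ is acyclic for $j\leq n$. The system $\cH_0$ is constant, hence
acyclic. If $k$ has characteristic $p$, then $\cH_j=0$ for $j>0$. Assume
from now on that the characteristic is not $p$.

Write $H_*(L;k)=k\oplus\overline H$. Since $L$ is perfect, $\overline H$
lies in degrees at least two. We have $C_N(B)=L^{A/B}$, and the K\"unneth
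formula gives
\[
H_*(L^{A/B};k)\cong\bigoplus_{Z\subseteq A/B}\ \bigotimes_{x\in Z}
\overline H .
\]
Let $\cH_j^s(B)$ be the degree $j$ part of the sum of the terms with
$|Z|\geq s$. For $B\leq B'$, the inclusion $L^{A/B'}\to L^{A/B}$ is a
product of diagonal maps. A diagonal map $L\to L^m$ sends $a\in\overline H$
to the sum of the $m$ copies of $a$, plus terms with $|Z|\geq2$. Hence
$\cH_j^s$ is a subsystem of $\cH_j$. Moreover, modulo $\cH_j^{s+1}$, the
class with entries $a_1,\dots,a_s$ at distinct points $x_1,\dots,x_s$ of
$A/B'$ is sent to the sum of the classes with the same entries at all lifts
of $(x_1,\dots,x_s)$ to $(A/B)^s$. That is,
\[
\cH_j^s/\cH_j^{s+1}\ \cong\ \cF_\Gamma\otimes_{k\fS_s}V,
\]
where $\Gamma$ is the complete graph on $s$ vertices, and $V$ is the degree
$j$ part of $\overline H{}^{\otimes s}$ with its signed action of $\fS_s$.

If $V\neq0$, then $2s\leq j\leq n$, and so $s<n$. By Lemma~\ref{lem:graph},
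$C_*(\cF_\Gamma)$ is exact. It is a bounded complex of free
$k\fS_s$-modules, because $\fS_s$ acts freely on tuples of distinct points.
So it remains exact after tensoring with $V$. Thus $\cH_j$ has a finite
filtration with acyclic quotients, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Actions without Twisted Factors}\label{sec:wreath}

We can now prove the connectivity asserted in Theorem~\ref{thm:main}(a). The
essential case is that of a regular wreath product.

\begin{thm}\label{thm:untwisted}
If $(N,A)$ has no twisted factors, then $K(N,A)$ is $(n-2)$-connected.
\end{thm}

\begin{proof}
We use induction on $n+|N|$, the case $n\leq1$ being clear. By
Lemma~\ref{lem:inherit}(b), Proposition~\ref{prop:ext} with $c(j)=j$, and
Theorem~\ref{thm:quillen}, we may assume that $N$ is $A$-simple and
nonabelian. Case (I) is trivial and case (III) is excluded by the
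hypothesis. So $G=L\wr A$ with $L$ a nonabelian simple group. By induction
and Lemma~\ref{lem:basic}, $K_{>B}$ is $(n-3)$-connected for every $B\in K$
of order $p$.

Let $w$ be an element of one of the direct factors of $N=L^A$, and let
$E\in K$. Since $E\cap N=1$, the group $E$ permutes the factors
semiregularly. So the $E$-conjugates of $w$ lie in distinct factors and
commute with one another, and $\gen{w,E}$ is metabelian. Thus $w$ is adapted
to $K$. Such elements generate $N$. By Theorem~\ref{thm:method}(b), $N$ acts
trivially on $\tH_i(K)$ for all $i\leq n-2$. If one of these groups were
nonzero, the first such would contradict Proposition~\ref{prop:coinv}. Hence
they all vanish, and in particular $K$ is connected.

Suppose that $n\geq3$. Apply Proposition~\ref{prop:pi1} with $Y=K$ and with
$\cP$ the set of base groups $C^A$, for $C$ a cyclic subgroup of $L$.
Condition (A) holds because $C_N(B)=L^{A/B}$, and condition (B) has just
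been checked. So $\pi_1(K)\cong H_1(K)=0$, and the Hurewicz theorem finishes
the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Field Automorphisms}\label{sec:field}

In case (III), an element $w$ of one factor and a Sylow $p$-subgroup can
generate all of $G$. Then $w$ is not adapted to $K$, and we have to work
with smaller ideals.

\begin{notation}\label{note:field}
Let $L$ be a nonabelian simple $p'$-group with an automorphism $\sigma$ of
order $p$. Put $L_0=C_L(\sigma)$, and let $\cX$ be the set of Sylow
$p$-subgroups of $L\gen\sigma$. For $n\geq1$, let $H$ be elementary abelian
of order $p^{n-1}$, and put
\[
N=L^H,\qquad A=H\times\gen\sigma,\qquad G_n=N\rtimes A,\qquad K_n=\Ap(G_n).
\]
Here $H$ permutes the factors regularly and $\sigma$ acts on each factor. We
identify $L$ with the factor indexed by $1$. Let $D=N\gen\sigma$ be its
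normalizer, and let $\rho:D\to L\gen\sigma$ be the projection whose kernel
is the product of the other factors.
\end{notation}

Every group in case (III) is of the form $G_n$, with $H$ any complement to
$N_A(L)$ in $A$. For $E\in K_n$, the group $E\cap D$ has order $1$ or $p$.
For $\Sigma\subseteq\cX$, define the ideal
\[
K_n[\Sigma]=\{E\in K_n\mid E\cap D=1\ \text{ or }\ \rho(E\cap D)\in\Sigma\}.
\]
Thus $K_n[\cX]=K_n$ and $K_1[\Sigma]=\Sigma$.

For $n\geq2$, put $S=\tH_{n-2}(K_n[\emptyset])$. For a subgroup $B\leq D$ of
order $p$, let $F_B=K_n[\emptyset]\cap\Ap(C_{G_n}(B))$. Let
$S[\Sigma]\subseteq S$ be the sum of the images of the groups
$\tH_{n-2}(F_B)$, over all such $B$ with $\rho(B)\in\Sigma$. Then $S$ is a
$G_n$-module, and $g\,S[\Sigma]=S[\ls g\Sigma]$ for $g\in L$.

\begin{lemma}\label{lem:present}
For $n\geq2$ and $\Sigma\subseteq\cX$, the complex $K_n[\Sigma]$ is
$(n-3)$-connected, and
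\[
\tH_{n-2}(K_n[\Sigma])\cong S/S[\Sigma].
\]
If $n\geq3$, then $\pi_1(K_n[\emptyset])\to\pi_1(K_n[\Sigma])$ is onto.
\end{lemma}

\begin{proof}
We first show that $K_n[\emptyset]$ is $(n-3)$-connected. It is nonempty, so
assume that $n\geq3$. It is the union of the subcomplexes $K(N,H')$, where
$H'$ runs over the complements to $\gen\sigma$ in $A$. An intersection of
$t$ of them has the form $K(N,B')$, where $B'$ has rank at least $n-t$ and
permutes the factors of $N$ semiregularly. By Lemma~\ref{lem:inherit}(a) and
Theorem~\ref{thm:untwisted}, it is $(n-t-2)$-connected. In particular, any
$n-1$ of the subcomplexes meet. So the nerve of the covering contains the
full $(n-2)$-skeleton of the simplex on its vertices, and is
$(n-3)$-connected. The nerve theorem \cite[Theorem 10.6]{Bj} states that if
all nonempty $t$-fold intersections are $(c-t+1)$-connected, then the union
is $c$-connected exactly when the nerve is. It applies with $c=n-3$.

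The same argument, with $L_0^H$ in place of $N$, shows that $F_{\gen\sigma}$
is $(n-3)$-connected. Every $F_B$ is a conjugate of it.

Each $\Ap(C_{G_n}(B))$ is contractible by Lemma~\ref{lem:basic}(c), and its
members meet $D$ in either $1$ or $B$. So $K_n[\Sigma]$ is obtained from
$K_n[\emptyset]$ by gluing on these contractible complexes along the $F_B$,
for $\rho(B)\in\Sigma$, and they are otherwise disjoint. Up to homotopy this
is the same as attaching cones, and Lemma~\ref{lem:cone} gives all the
assertions.
\end{proof}

\begin{lemma}\label{lem:link}
Let $n\geq2$, and let $B\in K_n[\Sigma]$ have order $p$.
\begin{itemize}
\item[(a)] If $B\leq D$, then $K_n[\Sigma]_{>B}$ is $(n-3)$-connected.
\item[(b)] If $B\not\leq D$, then $K_n[\Sigma]_{>B}\cong K_{n-1}[\Sigma]$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), every $E>B$ in $K_n$ has $E\cap D=B$. So
$K_n[\Sigma]_{>B}=(K_n)_{>B}\cong K(L_0^H,H)$, and
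Theorem~\ref{thm:untwisted} applies.

In (b), write $B=\ls gB_1$ with $B_1\leq A$ and $g\in N$. As
$\rho(C_N(B_1))=L$, we can choose $g$ in the kernel of $\rho$. Then $g$
stabilizes $K_n[\Sigma]$, so we may assume that $B\leq A$. The group
$C_N(B)$ is the direct product of the $A$-conjugates of
\[
L'=\Big\{\prod_{b\in B}\ls bx\ \Big|\ x\in L\Big\},
\]
and the stabilizer of $L'$ in $A/B$ is $\gen\sigma B/B$. The map $\rho$
restricts to a $\sigma$-equivariant isomorphism $L'\to L$ and is trivial on
the other conjugates of $L'$. Hence there is an isomorphism
$C_{G_n}(B)/B\cong G_{n-1}$ that takes $C_D(B)B/B\cong C_D(B)$ to the
subgroup $D$ of $G_{n-1}$, compatibly with $\rho$. For $E>B$ in $K_n$, the
intersection of $E/B$ with this subgroup is $(E\cap D)B/B$. So
$E\mapsto E/B$ is the required isomorphism.
\end{proof}

For $d\geq1$, call $\Sigma$ {\em $d$-full} if $\tH_{n-2}(K_n[\Sigma])=0$ for
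all $n$ with $1\leq n\leq d$. The $1$-full sets are the nonempty ones. By
Lemma~\ref{lem:present}, a set containing a $d$-full set is $d$-full, and so
is any $L$-conjugate of one.

We say that $w\in L$ {\em fits} $\Sigma$ if, for each $C\in\Sigma$, the
group $\gen{w,C}$ is solvable and all of its Sylow $p$-subgroups belong to
$\Sigma$. This condition does not involve $n$.

\begin{lemma}\label{lem:fit}
If $w$ fits $\Sigma$, then $w$ is adapted to $K_n[\Sigma]$ for every $n$.
\end{lemma}

\begin{proof}
Let $E\in K_n[\Sigma]$, and let $R\leq L$ be generated by the conjugates of
$w$ under $E\cap D$. It is solvable. The $E$-conjugates of $R$ lie in
distinct factors of $N$. If $R^*$ is their product, then $\gen{w,E}=R^*E$ is
solvable and meets $D$ in $R^*(E\cap D)$. If $E\cap D=1$, this intersection
is a $p'$-group. Otherwise its image under $\rho$ is $\gen{w,C}$, where
$C=\rho(E\cap D)\in\Sigma$. In both cases
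$\Ap(\gen{w,E})\subseteq K_n[\Sigma]$.
\end{proof}

The next theorem is the iterated form of the method. It has the role played
in \cite{CMN} by the chains of subgroups $\rho^i(Q)$. Each application gains
one in the rank.

\begin{thm}\label{thm:iterate}
Let $d\geq1$ and $\Sigma\subseteq\cX$. Let $J$ be the subgroup generated by
those elements of $L$ that fit some $d$-full subset of $\Sigma$.
\begin{itemize}
\item[(a)] If $J\neq1$, then $\cX$ is $(d+1)$-full.
\item[(b)] If $J=L$, then $\Sigma$ is $(d+1)$-full.
\end{itemize}
\end{thm}

\begin{proof}
In both cases $\Sigma$ and $\cX$ are $d$-full, so only $n=d+1$ has to be
considered. Suppose that $w$ fits a $d$-full set $\Sigma'\subseteq\Sigma$.
By Lemmas~\ref{lem:present}, \ref{lem:link} and~\ref{lem:fit}, the
hypotheses of Theorem~\ref{thm:method}(b) hold for $Y=K_n[\Sigma']$. So $w$
acts trivially on $S/S[\Sigma']$, and $(w-1)S\subseteq S[\Sigma]$. From the
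identity $gh-1=(g-1)h+(h-1)$ we obtain
\begin{equation}\label{eq:J}
(g-1)S\subseteq S[\Sigma]\qquad\text{for all }g\in J.
\end{equation}

Suppose that $J\neq1$, and put $M=\tH_{n-2}(K_n)=S/S[\cX]$. By \eqref{eq:J},
$J$ acts trivially on $M$. Since $N$ is a minimal normal subgroup of $G_n$,
it acts trivially as well.

Next we use a standard retraction (cf.\ \cite[Section 3]{MP}). The poset
$Z=\{E\in K_n\mid E\cap NH\neq1\}$ deformation retracts onto $K(N,H)$ by
$E\mapsto E\cap NH$. The members of $K_n$ outside $Z$ are subgroups $B$ of
order $p$, and $K_n$ is obtained from $Z$ by attaching cones on the
corresponding $(K_n)_{>B}$. These have no reduced homology in degrees at
most $n-3$, by Lemmas~\ref{lem:present} and~\ref{lem:link} and because $\cX$
is $d$-full. So the $N$-module $M$ is a quotient of $\tH_{n-2}(K(N,H))$. Now
$NH=L\wr H$. By Theorem~\ref{thm:untwisted} and
Proposition~\ref{prop:coinv}, $\tH_{n-2}(K(N,H))_N=0$. Hence $M=M_N=0$,
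which proves (a).

If $J=L$, then \eqref{eq:J} shows that $S[\Sigma]$ is $L$-invariant. As $L$
is transitive on $\cX$ and $\Sigma$ is nonempty, $S[\Sigma]=S[\cX]$. By (a),
this is all of $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Groups of Lie Type}\label{sec:lie}

We keep Notation~\ref{note:field}. By Theorem~\ref{thm:cfsg}, $L$ is of Lie
type, and we may assume that $\sigma$ is a standard field automorphism. The
facts recalled here can be found in \cite{Ca} and \cite[Chapter 2]{GLS}.

Let $\ell$ be the Lie rank of $L$, and let $I=\{1,\dots,\ell\}$ index the
simple roots of the Weyl group $W$ of its $BN$-pair. Let $T$ be the standard
Cartan subgroup, and let $U^+T$ and $U^-T$ be the standard Borel subgroup
and its opposite. The root subgroups $X_\alpha$, indexed by the roots of
$W$, generate $L$ and are permuted by $W$. For $I'\subseteq I$, let $U_{I'}$
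be the unipotent radical of the standard parabolic subgroup of type $I'$. It
is generated by the $X_\alpha$ with $\alpha$ positive and outside the span
of the simple roots in $I'$. Thus $U_\emptyset=U^+$ and $U_I=1$.

The groups $T$, $U^\pm T$ and $U_{I'}$ are solvable and $\sigma$-invariant.
Each element of $W$ is a $\sigma$-invariant coset of the $p'$-group $T$, so
it has a representative in $L_0$. Let $\nu_1,\dots,\nu_\ell\in L_0$
represent the simple reflections, and let $\nu_0\in L_0$ represent the
longest element. Then $\nu_i$ normalizes $U_{I'}$ for $i\in I'$, and $\nu_0$
interchanges $U^+$ and $U^-$.

\begin{lemma}\label{lem:generate}
The following hold.
\begin{itemize}
\item[(a)] $L=\gen{U^+,U^-}=\gen{U^+,\nu_0}$.
\item[(b)] If $I'\neq I$, then $L=\gen{U_{I'},\nu_1,\dots,\nu_\ell}$.
\item[(c)] $L=\gen{T,L_0}$. In particular, $T\neq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. Since $W$ is irreducible, each $W$-orbit of roots spans
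the reflection representation. It is also closed under change of sign. So it
contains a root $\alpha$ with $X_\alpha\leq U_{I'}$, and (b) follows.

For (c), it suffices to show that $\gen{T,L_0}$ contains $X=X_\alpha$ for
each simple root $\alpha$. The group $\gen{X_\alpha,X_{-\alpha}}$ is a
central quotient of $\SL_2(q)$, $\SU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, on
which $\sigma$ acts as a field automorphism of order $p$. As $p$ is odd, $q$
is a $p$th power, and so $q\geq8$. In the usual coordinates, the Frattini
quotient $X/\Phi(X)$ is the additive group of a field $F$, of order $q^2$ in
the unitary case and of order $q$ otherwise. The automorphism $\sigma$ fixes
$1\in F$. The group $T\cap\gen{X_\alpha,X_{-\alpha}}$ acts by
multiplication, through a subgroup of index at most $3$ in $F^\times$.

The additive span of this subgroup is a subfield of $F$. The multiplicative
group of a proper subfield has index at least $\sqrt{|F|}+1>3$, so the span
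is $F$. By coprime action, $1\in F$ lifts to an element of $X\cap L_0$. Its
$T$-conjugates generate $X$ modulo $\Phi(X)$, and hence they generate $X$.
\end{proof}

For a solvable $\sigma$-invariant subgroup $R$ of $L$, let $\Sigma(R)$ be
the set of Sylow $p$-subgroups of $R\gen\sigma$. Every element of $R$ fits
$\Sigma(R)$. So does every $w\in N_{L_0}(R)$, because $R\gen\sigma$ is a
normal subgroup of index prime to $p$ in the solvable group
$R\gen{\sigma,w}$. Put $\Sigma^\pm=\Sigma(U^\pm T)$.

\begin{prop}\label{prop:full}
Let $d=\max(3,\ell+1)$. Then $\Sigma^+$ and $\Sigma^-$ are $d$-full, and
$\cX$ is $(d+2)$-full.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:iterate} repeatedly.

\vskip.05in
\noindent{\it Step} 1. The elements of $L_0$ fit $\Sigma(1)$, and those of
$T$ fit $\Sigma(T)$. Both sets are $1$-full and lie in $\Sigma(T)$. By
Lemma~\ref{lem:generate}(c), $\Sigma(T)$ is $2$-full.

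\vskip.05in
\noindent{\it Step} 2. The element $\nu_0$ fits $\Sigma(T)$, and the
elements of $U^+$ fit $\Sigma^+$. Both sets are $2$-full and lie in
$\Sigma^+$. By Lemma~\ref{lem:generate}(a), $\Sigma^+$ is $3$-full.

\vskip.05in
\noindent{\it Step} 3. We claim that $\Sigma(U_{I'})$ is $(m+1)$-full, where
$m=\ell-|I'|$. This is clear for $m=0$. If $m>0$, choose for each $i\in I$ a
set $I_i\subseteq I$ of size $|I'|+1$ that contains $I'\cup\{i\}$. By
induction, $\Sigma(U_{I_i})$ is an $m$-full subset of $\Sigma(U_{I'})$, and
$\nu_i$ fits it. Thus $\Sigma(U_{I'})$ is itself $m$-full, and the elements
of $U_{I'}$ fit it. The claim follows from Lemma~\ref{lem:generate}(b).
Taking $I'=\emptyset$, we see that $\Sigma^+$ is $(\ell+1)$-full.

\vskip.05in
\noindent{\it Step} 4. By Steps 2 and 3, $\Sigma^+$ is $d$-full, and so is
its conjugate $\Sigma^-$. By Lemma~\ref{lem:generate}(a), the union
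$\Sigma^+\cup\Sigma^-$ is $(d+1)$-full. Every element of $T$ fits this
union, and $T\neq1$. By Theorem~\ref{thm:iterate}(a), $\cX$ is $(d+2)$-full.
\end{proof}

\begin{thm}\label{thm:twisted}
If $n\leq\max(5,\ell+3)$, then $K_n$ is $(n-2)$-connected.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:present} and Proposition~\ref{prop:full}, $K_n$ is
$(n-3)$-connected and $\tH_{n-2}(K_n)=0$. This suffices for $n\leq2$, and by
the Hurewicz theorem it suffices for $n\geq4$.

For $n=3$ we must show that $\pi_1(K_3)$ is abelian. We apply
Proposition~\ref{prop:pi1} to the two subgroups $(U^+T)^H$ and $(U^-T)^H$ of
$N=L^H$. If $B\leq A$ has order $p$ and $B\neq\gen\sigma$, then $C_N(B)$ is
the product of the $A$-conjugates of the group $L'$ in the proof of
Lemma~\ref{lem:link}. So condition (A) follows from
Lemma~\ref{lem:generate}(a). An element of $U^\pm T$ is adapted to
$K_3[\Sigma^\pm]$, by Lemma~\ref{lem:fit}. This ideal contains $A$. It is
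connected and satisfies (B)(3) by Lemma~\ref{lem:present}. It satisfies
(B)(2) by Lemma~\ref{lem:link}, since $\Sigma^\pm$ is $2$-full. Conjugating
by $H$ gives condition (B) for the elements of the other factors.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the conditions (a), (b) and (c) passes to $A$-invariant normal
subgroups of $N$ and to the corresponding quotients. By
Lemma~\ref{lem:inherit}(b), it also passes to the pairs $(N,B)$ and
$(C_N(B),A/B)$.

We show by induction on $n+|N|$ that $K$ is $(n-2)$-connected. By
Proposition~\ref{prop:ext} with $c(j)=j$, we may assume that $N$ is
$A$-simple. If there is no twisted factor, then Theorem~\ref{thm:untwisted}
applies. Otherwise we are in case (I), which is trivial, or in case (III)
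with $n\leq\max(5,\ell+3)$, which is Theorem~\ref{thm:twisted}.

By Lemma~\ref{lem:basic}, it follows that each upper interval $K_{>E}$ is
$(n-\rk E-2)$-connected, and its dimension is $n-\rk E-1$. The other open
intervals are posets of proper nonzero subspaces of vector spaces, and these
are spherical by the Solomon--Tits theorem. So $K$ is homotopy
Cohen--Macaulay.

The number of spheres is $(-1)^{n-1}\widetilde\chi(K)$. The chains whose
largest member is a given subgroup of rank $j$ contribute
$(-1)^{j-1}p^{\binom j2}$ to $\widetilde\chi(K)$, and the empty chain
contributes $-1$. Since $B\leq A$ has $|N:C_N(B)|$ conjugates, the formula
follows.
\end{proof}

The following was proved for solvable $N$ by Pulkus and Welker
\cite[Theorem 1.1]{PW}. In it, $G$ is an arbitrary finite group.

\begin{cor}\label{cor:pw}
Let $N$ be a normal $p'$-subgroup of a finite group $G$, and put
$\overline G=G/N$. Suppose that $G$ has $p$-rank at most $5$, or that no
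nonabelian composition factor of $N$ has an automorphism of order $p$. Then
\[
\Ap(G)\ \simeq\ \Ap(\overline G)\ \vee
\bigvee_{E/N\in\Ap(\overline G)}\Ap(E)*\Ap(\overline G)_{>E/N},
\]
where each join is attached at the vertex $E/N$, and $\Ap(E)$ is homotopy
equivalent to a wedge of spheres of dimension $\rk(E/N)-1$.
\end{cor}

\begin{proof}
Let $f:\Ap(G)\to Y=\Ap(\overline G)$ be the natural map. By
\cite[Theorem 1.1]{BWW}, the decomposition holds provided that each
$f^{-1}(Y_{\leq y})$ is $m$-connected, where $m=\dim f^{-1}(Y_{<y})$. If
$y=E/N$ has rank $j$, then $m=j-2$ and $f^{-1}(Y_{\leq y})=\Ap(E)$. So
Theorem~\ref{thm:main} gives what is needed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Twisted Factors of Small Lie Rank}\label{sec:rest}

We finish with what the method yields for the groups that
Theorem~\ref{thm:main} excludes.

\begin{thm}\label{thm:rest}
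Let $N$ be any finite $p'$-group with an action of $A$.
\begin{itemize}
\item[(a)] $K(N,A)$ is $(\lceil5n/6\rceil-2)$-connected.
\item[(b)] Suppose that $K(N,A)$ is not $(n-2)$-connected, and that $n+|N|$
is minimal with this property. Then $G$ is one of the groups $G_n$ of
Notation~\ref{note:field}, with $n\geq\max(6,\ell+4)$, and $K(N,A)$ is
$(n-3)$-connected.
\end{itemize}
\end{thm}

\begin{proof}
The function $c(j)=\lceil5j/6\rceil$ is subadditive. It satisfies $c(j)=j$
for $j\leq5$ and $c(j)\leq j-1$ for $j\geq6$. By induction and
Proposition~\ref{prop:ext}, part (a) reduces to the case that $N$ is
$A$-simple. Then $K$ is $(n-2)$-connected, except possibly in case (III)
with $n\geq\max(6,\ell+4)$. In that case $K$ is $(n-3)$-connected by
Lemma~\ref{lem:present}. This proves (a). In (b), $N$ is $A$-simple by
Proposition~\ref{prop:ext} with $c(j)=j$, and the same case distinction
applies.
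\end{proof}

\begin{rem}
Quillen's question is therefore equivalent to the equality $S=S[\cX]$ for
the groups in Theorem~\ref{thm:rest}(b). We do not know whether it holds.
The first undecided cases have $n=6$ and $L$ of Lie rank one or two, for
example $L=\PSL_2(2^p)$ with $p\geq5$.
\end{rem}

\begin{thebibliography}{BWW}

\bibitem[As]{As} M. Aschbacher, {\em Simple connectivity of $p$-group
complexes}, Israel J. Math. {\bf 82} (1993), 1--43.

\bibitem[AS]{AS} M. Aschbacher and S. D. Smith, {\em On Quillen's conjecture
for the $p$-groups complex}, Ann. of Math. (2) {\bf 137} (1993), 473--529.

\bibitem[Bj]{Bj} A. Bj\"orner, {\em Topological methods}, Handbook of
Combinatorics, Vol.~2, Elsevier, 1995, 1819--1872.

\bibitem[BWW]{BWW} A. Bj\"orner, M. L. Wachs and V. Welker, {\em Poset fiber
theorems}, Trans. Amer. Math. Soc. {\bf 357} (2005), 1877--1899.

\bibitem[Br]{Br} K. S. Brown, {\em Cohomology of Groups}, Springer, 1982.

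\bibitem[CMN]{CMN} J. F. Carlson, N. Mazza and D. K. Nakano, {\em
Endotrivial modules for finite groups of Lie type $A$ in nondefining
characteristic}, Math. Z. {\bf 282} (2016), 1--24.

\bibitem[Ca]{Ca} R. W. Carter, {\em Simple Groups of Lie Type}, Wiley, 1972.

\bibitem[DR]{DR} A. D\'iaz Ramos, {\em On Quillen's conjecture for
$p$-solvable groups}, J. Algebra {\bf 513} (2018), 246--264.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\em The
Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem[Gr]{Gr} J. Grodal, {\em Endotrivial modules for finite groups via
homotopy theory}, J. Amer. Math. Soc. {\bf 36} (2023), 177--250.

\bibitem[KS]{KS} H. Kurzweil and B. Stellmacher, {\em The Theory of Finite
Groups: An Introduction}, Springer, 2004.

\bibitem[Ma]{Ma} F. Matucci, {\em Finite solvable groups whose Quillen
complex is Cohen--Macaulay}, J. Algebra {\bf 322} (2009), 969--982.

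\bibitem[MP]{MP} E. G. Minian and K. I. Piterman, {\em The fundamental group
of the $p$-subgroup complex}, J. London Math. Soc. (2) {\bf 103} (2021),
449--469.

\bibitem[PW]{PW} J. Pulkus and V. Welker, {\em On the homotopy type of the
$p$-subgroup complex for finite solvable groups}, J. Austral. Math. Soc.
Ser. A {\bf 69} (2000), 212--228.

\bibitem[Q]{Q} D. Quillen, {\em Homotopy properties of the poset of
nontrivial $p$-subgroups of a group}, Adv. Math. {\bf 28} (1978), 101--128.

\bibitem[Se]{Se} Y. Segev, {\em Simply connected coset complexes for rank
$1$ groups of Lie type}, Math. Z. {\bf 217} (1994), 199--214.

\end{thebibliography}

\end{document}
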